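\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recursive QAOA under Noise: Exact Solution Quality\\ and a Sharp Crossover on Graphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations with up to ten qubits suggest that the recursive quantum approximate optimisation algorithm (RQAOA) is both the most accurate and the most noise-resistant of the common QAOA variants. We determine how much of this survives on large sparse instances. On random $d$-regular graphs of large girth, single-layer RQAOA with optimal angles asymptotically cuts a fraction $1/2+1/d$ of the edges, at every noise strength. For random $\pm1$ couplings and randomly ordered gates, no fixed number of layers exceeds this value once the two-qubit depolarising probability $\eps$ is positive.

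The ranking of the variants therefore changes at a sharp threshold $\eps=(1/2+o(1))\ln d/d$. Above it, RQAOA beats standard and warm-starting QAOA of every depth. Below it, RQAOA loses to one layer of standard QAOA. We also show that the worst-case approximation ratio of single-layer RQAOA on unweighted Max-Cut is at most $1/2$, improving the known bound of $2/3$. All results are analytical.
\end{abstract}

\section{Introduction}
The quantum approximate optimisation algorithm (QAOA)~\cite{qaoa} comes in many variants, and a software stack that offers it must pick one, together with a number of layers. The right choice depends on hardware noise. Thelen, Safi and Mauerer~\cite{source} simulated four variants on instances with five to ten qubits. Recursive QAOA (RQAOA)~\cite{rqaoa} gave the best solutions and lost the least to noise, and additional layers rarely paid off at present error rates. The authors expect small instances to indicate general trends, but leave this to be confirmed. Noisy simulation cannot reach the sizes needed to decide the matter.

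We decide it for regular graphs of large girth, the standard setting for asymptotic analyses of QAOA. The robustness of RQAOA turns out to be exact: its limiting solution quality with one layer does not depend on noise at all. The same value bounds every fixed depth on randomly signed instances with noisy gates. Its superiority, however, holds only above a noise threshold, which we locate.

These effects have one cause. RQAOA merges variables into clusters. We prove that nearly all clusters become large before any of them becomes large enough for the circuit to detect a cycle. Up to that point the algorithm cannot see frustration, and afterwards too little freedom remains to change the result. RQAOA thus satisfies at best the edges of a spanning tree and half of the other edges.

\section{Context and Foundation}
\subsection{Subject Problems}
An instance is a $d$-regular graph $G$ on $n$ vertices, $d\ge3$, with couplings $J_e=\pm1$. Under an assignment $z\in\{\pm1\}^n$, the edge $e=uv$ has \emph{score} $J_ez_uz_v$, and it is satisfied if its score is $+1$. The \emph{quality} of $z$ is the fraction of satisfied edges,
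\begin{equation}\label{eq:Q}
Q=\frac12+\frac1{dn}\sum_{uv}J_{uv}z_uz_v .
\end{equation}
Dividing by the optimum, as in Ref.~\cite{source}, does not change the ranking of algorithms on an instance. We use two ensembles with a girth parameter $g$.
\begin{itemize}
\item \emph{Max-Cut:} All $J_e=-1$, and $G$ is uniform among the $d$-regular graphs of girth at least $g$.
\item \emph{Signed:} $G$ is any $d$-regular graph of girth at least $g$, and $J_{uv}=z^*_uz^*_v\zeta_{uv}$. Here $z^*$ is fixed, and the signs $\zeta_e$ are independent and equal $-1$ with probability $\eta\in(0,1/2]$.
\end{itemize}
For $\eta=1/2$ the couplings are uniformly random. For small $\eta$, the assignment $z^*$ satisfies almost all edges.

\subsection{QAOA and its variants}
QAOA with $p$ layers starts from $|+\rangle^{\otimes n}$. Layer $i$ consists of a \emph{cost layer}, with one gate $e^{-\mathrm{i}\gamma_iJ_{uv}Z_uZ_v}$ per edge, and the \emph{mixer} $\prod_ue^{-\mathrm{i}\beta_iX_u}$. We write
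\[
m_{uv}=J_{uv}\langle Z_uZ_v\rangle
\]
and call $\sum_em_e$ the \emph{energy}. The angles are chosen to maximise it. WS-Init-QAOA~\cite{wsinit} replaces the initial state by one built from a classical guess. WSQAOA~\cite{ws} also replaces the mixer, by another product of single-qubit unitaries.

RQAOA$_p$~\cite{rqaoa} works in rounds. It optimises $p$-layer QAOA, selects the edge with the largest $|\langle Z_uZ_v\rangle|$, and substitutes $z_u=\pm z_v$ according to the sign of this correlator. This contracts the edge. Each vertex of the \emph{current graph} therefore stands for a \emph{cluster} of original vertices. Ties are broken uniformly at random. The recursion may stop at any $o(n)$ remaining variables, which may then be optimised exactly.

\section{Related Work}
Our starting point is the study of Thelen \emph{et al.}~\cite{source}, which was later extended to predictive models~\cite{predict}. Rigorous results on RQAOA concern special graphs. RQAOA$_1$ is exact on cycles~\cite{rqaoa} and complete graphs~\cite{bae}. Patel \emph{et al.}~\cite{patel} give a weighted example in which it takes a wrong step. The closest limitation is due to Hadfield \emph{et al.}~\cite{hadfield}, who construct unweighted Max-Cut instances on which its ratio is at most $2/3+o(1)$. For random instances we know only of numerical evidence. It favours RQAOA on signed cubic graphs~\cite{rqaoa}, while Vijendran \emph{et al.}~\cite{paint} observe a decline with size on the binary paint shop problem. Brady and Hadfield~\cite{brady} show that a single-layer iterative algorithm for independent sets is guided by vertex degrees, and Dupont \emph{et al.}~\cite{dupont} design an iterative solver that falls back to a classical greedy algorithm under strong noise.

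We use the light-cone argument of Farhi \emph{et al.}~\cite{whole} and the known fact that coupling signs are irrelevant on trees (see, \emph{e.g.},~\cite{basso}). Our Lemma~\ref{lem:formula} is a noisy version of the formula of Wang \emph{et al.}~\cite{wang}. Limits on noisy non-recursive circuits have been derived from entropy and transport inequalities~\cite{franca,depalma} and from error propagation~\cite{gonzalez,kirk}. Rajakumar \emph{et al.}~\cite{rajakumar} use the fact that an error inside a diagonal layer makes a qubit classical to simulate noisy QAOA at large degree. We use the same idea to bound solution quality independently of depth.

\section{Analytical Setup}
\subsection{Noise Model}
We consider the two noise sources of Ref.~\cite{source}, with thermal relaxation replaced by its Pauli twirl, as produced by randomised compiling~\cite{twirl}.
\begin{itemize}
\item \emph{Gate noise:} After each two-qubit gate, both qubits relax for a time $t\ge0$. This multiplies $X$ and $Y$ by $e^{-t/T_2}$ and $Z$ by $e^{-t/T_1}$, where $0<T_1,T_2<\infty$. Then, independently with probability $\eps\in[0,1)$, the gate \emph{fails}, and both qubits are replaced by the maximally mixed state.
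\item \emph{Layer noise:} A fixed single-qubit Pauli channel with positive eigenvalues acts on every qubit after preparation, after each cost layer and after each mixer. It represents idling, single-qubit errors and readout.
\end{itemize}
The noiseless case is included. We put $\lambda=1-\eps$, $\mu=\lambda e^{-t/T_2}$ and $\nu=\lambda e^{-t/T_1}$, and define
\[
\varphi_y(b)=\frac1b\sum_{j=0}^{b-1}y^j\qquad(0<y\le1).
\]
This function is non-increasing in $b$ and lies in $[1/b,1]$.

The gates of each cost layer run in a random order, drawn afresh for each shot. The law of this order depends only on the unsigned graph, and each gate has uniform rank among the gates at either of its qubits. Running the classes of an edge colouring in uniformly random order is an example.

\subsection{Optimisation and Sampling}\label{sec:shots}
In every round, the angles globally maximise the noisy energy. Any choice among maximisers may depend only on the energy function and the unsigned graph. The correlators are either known exactly, or each is estimated from its own $N$ shots, where $N/\ln n\to\infty$.

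Fix a constant $\tau>0$. By Hoeffding's inequality, the probability that any of the $O(n^2)$ estimates in a run errs by more than $\tau$ is $o(1)$. We may therefore replace the law of each estimate of $m_e$ by its conditional law given that the error is at most $\tau$. This changes all probabilities by $o(1)$. The estimates in a round remain independent, and the law of each depends only on $m_e$.

\section{Evaluation}
Our main result gives the solution quality of RQAOA.

\begin{theorem}\label{thm:main}
Fix $d\ge3$, $p\ge1$, $\eta$, the noise parameters and $\delta>0$. For every sufficiently large $g$, the output of RQAOA$_p$ satisfies the following with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $p=1$, then in both ensembles, with or without noise,
\[
\Big|Q-\frac12-\frac1d\Big|\le\delta .
\]
\item[(b)] If $\eps>0$, then in the signed ensemble, for any $p$,
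\[
Q\le\frac12+\frac1d+\delta .
\]
\end{enumerate}
\end{theorem}

Noise thus affects the girth and the number of shots at which the limit sets in, but not the limit. The non-recursive variants behave differently.

\begin{theorem}\label{thm:rank}
Let $G$ be $d$-regular with couplings $\pm1$.
\begin{enumerate}
\item[(a)] For every depth, initial state, choice of angles and mixer that is a product of single-qubit unitaries, the measured output satisfies
\[
\E Q\le\frac12+\frac{\lambda^d}{\sqrt d}+\frac{\lambda^{2d-1}}2 .
\]
If $\eps\ge\ln(4d)/(2d)$, this is at most $\frac12+\frac3{4d}$.
\item[(b)] If $G$ is triangle-free and gate failures are the only noise, single-layer QAOA attains $\E Q=\frac12+\Phi(d,\eps)/d$, where
\[
\Phi(d,\eps)=\frac{\sqrt d}2\Big(1-\frac1d\Big)^{(d-1)/2}\lambda^d\varphi_\lambda(d).
\]
We have $\Phi(d,0)>1$ exactly for $d\ge11$. For fixed $\kappa\in(0,1/2)$ and $\eps\le\kappa\ln d/d$, we have $\Phi(d,\eps)\to\infty$ as $d\to\infty$.
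\end{enumerate}
\end{theorem}

Under depolarising gate noise, the two theorems place the crossover at
\begin{equation}\label{eq:threshold}
\eps=\Big(\frac12+o(1)\Big)\frac{\ln d}d\qquad(d\to\infty).
\end{equation}
Above it, RQAOA$_1$ beats QAOA, WSQAOA and WS-Init-QAOA of every depth in both ensembles. Below it, single-layer QAOA beats RQAOA$_1$ in both ensembles, and for $\eps>0$ it beats every RQAOA$_p$ in the signed ensemble.

The bound of Theorem~\ref{thm:main} does not improve when the instance is almost satisfiable. This has consequences for the worst case.

\begin{corollary}\label{cor:ratio}
For every $\delta>0$, there are arbitrarily large unweighted Max-Cut instances on which RQAOA$_1$ with exact correlators, with or without noise, has approximation ratio at most $1/2+\delta$ with probability $1-o(1)$. If $\eps>0$, the same holds for every RQAOA$_p$ on instances with couplings $\pm1$.
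\end{corollary}

The rest of this section proves these statements.

\subsection{Correlators under Noise}
We propagate Pauli strings backwards through the circuit. Call a qubit \emph{active} in a string if it carries $X$ or $Y$. A cost gate changes a string only if exactly one of its two qubits is active. It then adds a branch in which the string is multiplied by $Z\otimes Z$. For example,
\[
Y_u\mapsto\cos2\gamma\;Y_u+J_{uk}\sin2\gamma\;X_uZ_k .
\]
The set of active qubits therefore stays fixed throughout a cost layer. The noise channels only rescale strings, and a failed gate annihilates every string that is non-trivial on its qubits. In the next three lemmas the graph is simple, has couplings $\pm1$ and need not be regular.

\begin{lemma}\label{lem:blind}
If the girth is at least $2p+2$, then each $m_e$ depends only on the angles and the unsigned graph.
\end{lemma}
\begin{proof}
The support of a string grows by at most one step per layer. Hence $m_{uv}$ involves only the couplings of edges with an endpoint within distance $p-1$ of $\{u,v\}$, and these edges form a tree. Conjugation by $X$ on a set of qubits preserves the initial state, the mixers and all Pauli channels. It reverses the couplings on the edges leaving the set and leaves $m_{uv}$ unchanged. On a tree, such a conjugation can make all couplings $+1$.
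\end{proof}

\begin{lemma}\label{lem:formula}
Let the graph be triangle-free. Let the last layer have angles $\beta,\gamma$, and let all earlier angles be zero. If $u$ and $v$ are adjacent with degrees $a$ and $b$, then
\[
m_{uv}=A\sin4\beta\,\sin2\gamma\,\big[\psi(a)\varphi_\nu(b)+\psi(b)\varphi_\nu(a)\big],
\]
where $\psi(a)=\mu^{(p-1)a}(\mu\cos2\gamma)^{a-1}$. The constant $A>0$ depends only on $p$ and the noise. It equals $\lambda/2$ if gate failures are the only noise.
\end{lemma}
\begin{proof}
The last mixer maps $Z$ to $\cos2\beta\,Z+\sin2\beta\,Y$. Only strings that end as products of $I$ and $X$ contribute, so $Z_uZ_v$ does not. A factor $Z_k$ created on a third qubit is never removed, because $k$ is adjacent to only one of $u$ and $v$. Since $Y_uY_v$ commutes with the gate $uv$, it does not contribute either.

The string $Y_uZ_v$ has coefficient $\frac12\sin4\beta$. Its only contributing branch becomes $X_u$ at the gate $uv$, with a factor $J_{uv}\sin2\gamma$. Each of the other $a-1$ gates at $u$ gives a factor $\mu\cos2\gamma$. Each gate at $v$ that runs after $uv$ gives a factor $\nu$, and their number is uniform on $\{0,\dots,b-1\}$, which yields $\varphi_\nu(b)$. Each earlier cost layer gives $\mu^a$. The noise of the gate $uv$ and the layer noise give a positive constant. The string $Z_uY_v$ is symmetric.
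\end{proof}

\begin{lemma}\label{lem:damp}
Let $\eps>0$. For all $p$ and all angles, an edge whose endpoints have degrees $a$ and $b$ satisfies $|m_{uv}|\le2/(\eps^2ab)$.
\end{lemma}
\begin{proof}
Condition on the gate order and the failures in the last cost layer. The observable enters this layer as a combination of strings $P_uP'_v$ with $P,P'\in\{Y,Z\}$. An active qubit stays active. A factor $Z$ on $u$ or $v$ can be removed only by the gate $uv$, and only if the other qubit is active. So every branch is non-trivial on one of the two qubits throughout the layer, and on the other until it reaches the gate $uv$.

The conditional correlator therefore vanishes unless no gate at $u$ fails and no gate at $v$ later than $uv$ fails, or the same holds with $u$ and $v$ exchanged. It is always at most one in absolute value, so
\[
|m_{uv}|\le\lambda^a\varphi_\lambda(b)+\lambda^b\varphi_\lambda(a).
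\]
Finally, $\lambda^a\le\varphi_\lambda(a)\le1/(\eps a)$, and likewise for $b$.
\end{proof}

\subsection{Growth of Clusters}
Fix $\delta\in(0,1/4)$ and an integer $s\ge3$. A cluster is \emph{small} if it has fewer than $s$ vertices. The \emph{first stage} consists of the rounds at whose start more than $\delta n$ vertices lie in small clusters.

Suppose that all clusters have at most $S$ vertices and that $G$ has girth greater than $(2p+1)S$. A cycle of length $\ell$ in the current graph, including a loop or a double edge, yields a cycle of length at most $\ell S$ in $G$. So the current graph is simple, has couplings $\pm1$ and has girth at least $2p+2$. Each cluster induces a tree in $G$, and a cluster of size $k$ has degree $(d-2)k+2\in[k+2,dk]$. Contracting $e$ fixes its score to the sign $\sigma_e$ of the estimate of $m_e$.

The next lemma shows that this situation lasts throughout the first stage.

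\begin{lemma}\label{lem:growth}
Let $p=1$ or $\eps>0$. There are constants $S$ and $\tau>0$, depending only on $d,p,\delta,s$ and the noise, with the following property. If $G$ has girth greater than $(2p+1)S$ and all estimates err by at most $\tau$, then no cluster formed in the first stage has more than $S$ vertices. If $p=1$, every edge contracted in the first stage has $\sigma_e=+1$.
\end{lemma}
\begin{proof}
We argue by induction on the rounds, so we may assume that all existing clusters have size at most $S$. Regard each edge as two half-edges. Let $\mathcal H$ be the set of half-edges at small clusters, so that $|\mathcal H|>\delta n$. For $h\in\mathcal H$, let $K_h$ be the cluster at the other end of its edge.

Take $\beta=\gamma=\pi/8$ in Lemma~\ref{lem:formula}. The energy is then a sum of positive terms, one for each half-edge. The maximal energy $E^*$ therefore satisfies
\begin{equation}\label{eq:trial}
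E^*\ge c_0\sum_{h\in\mathcal H}\varphi_\nu(\deg K_h),\qquad c_0=A\Big(\frac{\mu^p}{\sqrt2}\Big)^{ds}.
\end{equation}

\emph{Case $p=1$.} Changing the angles so that $\sin4\beta$, $\sin2\gamma$ and $\cos2\gamma$ are replaced by their absolute values replaces every half-edge term by its absolute value. At a maximiser, all these terms are therefore non-negative. Thus $m_{uv}=\Lambda f(a,b)$, where
\begin{equation}\label{eq:f}
f(a,b)=x^{a-1}\varphi_\nu(b)+x^{b-1}\varphi_\nu(a),
\end{equation}
$x=\mu|\cos2\gamma|$ and $\Lambda=A|\sin4\beta\sin2\gamma|$. Since $E^*>0$, we have $\Lambda>0$ and $0<x<1$. Hence $f$ is positive and strictly decreasing in each argument.

Moreover, $x\le x_0<1$ for a constant $x_0$ that does not depend on $S$. This is clear if $\mu<1$. If $\mu=1$, then $\nu=1$, and \eqref{eq:trial} gives $c_0\delta n\le E^*\le A|\sin2\gamma|\,dn$, which bounds $|\cos2\gamma|$ away from one. Choose an integer $L\ge ds$ with
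\[
6d^2L^2x_0^{L-ds}<1,
\]
and put $S=3dL^2$.

By \eqref{eq:trial}, $c_0\delta n/(dS)\le E^*\le\Lambda x^2dn$. So $\Lambda$ and $x$ are bounded below independently of $n$. By compactness, positivity of $\Lambda f$ and the finitely many strict inequalities used below hold with a margin independent of $n$. Take $\tau$ smaller than half this margin. Then $\sigma_e=+1$ in every round.

Call a cluster \emph{light} if its size is at most $L$, and \emph{heavy} otherwise. An edge at a small cluster has $f\ge x^{ds}/(dS)$. An edge between heavy clusters has $f\le2x^L$, which is strictly smaller by the choice of $L$. So two heavy clusters never merge.

Now let a heavy cluster $H$ absorb a light cluster $K$. Every other neighbour of $K$ has degree at least $\deg H$, since otherwise its edge to $K$ would be preferred. All these neighbours are heavy. The absorption thus uses up one edge from $H$ to a light cluster and creates no new one. A heavy cluster starts as the union of two light ones, with at most $2L$ vertices and $2dL$ edges. It absorbs at most $2dL$ light clusters, so its size is at most $2L+2dL^2\le S$.

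\emph{Case $\eps>0$.} Put $W=\sum_{h\in\mathcal H}1/|K_h|$. By \eqref{eq:trial}, $E^*\ge c_0W/d$. There are at most $dn/2$ edges, so one of them has $m_e\ge2c_0W/(d^2n)$. Since $W\ge\delta n/S$, the choice $\tau=c_0\delta/(2d^2S)$ ensures that the selected edge has $|m_e|\ge c_0W/(d^2n)$. By Lemma~\ref{lem:damp}, the merged clusters $K,K'$ satisfy
\begin{equation}\label{eq:product}
|K|\,|K'|\le Cn/W,\qquad C=\max\{1,\,2d^2/(\eps^2c_0)\}.
\end{equation}
The constant $C$ does not depend on $S$. Define
\[
\rho=\frac\delta{4C},\qquad L=\frac{4C}{\delta\rho},\qquad B_j=2L\Big(\frac4\rho\Big)^j .
\]
Fix an integer $r>4d/\delta$ and put $S=\lceil B_r\rceil$. Suppose that some cluster reaches size $B_r$ during the first stage. We show that each increase of the maximal size from $B_{j-1}$ to $B_j$ consumes a fixed fraction of all vertices.

Let $1\le j\le r$ and $B=B_j$. Consider the first round that creates a cluster of size at least $B$. Up to and including this round we have $W\ge\delta n/B$, so all mergers satisfy
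\begin{equation}\label{eq:early}
|K|\,|K'|\le CB/\delta .
\end{equation}
In this round one of the merged clusters has size at least $B/2$, so $W\le2Cn/B$ by \eqref{eq:product}. At most $\rho BW\le\delta n/2$ half-edges $h\in\mathcal H$ can then have $|K_h|<\rho B$. More than $\delta n/2$ lead to clusters of size at least $\rho B$. At the start of the round, such clusters thus contain at least $\delta n/(2d)$ vertices.

Trace one such cluster back in time, always passing to the larger of its two parts. The earliest cluster in this line with size at least $\rho B/4=B_{j-1}$ has size less than $\rho B/2$. By \eqref{eq:early}, each later merger in the line adds a cluster of size at most $4C/(\delta\rho)=L$. These later mergers supply at least half of the vertices.

Consequently, at least $\delta n/(4d)$ vertices move in a single merger from a cluster of size at most $L$ to one with size in $[B_{j-1},B_j)$. These intervals are disjoint and lie above $L$, so a vertex can do this for only one $j$. Summing over $j$ gives $r\delta/(4d)\le1$, a contradiction.
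\end{proof}

At least $n/S$ clusters exist throughout the first stage. For large $n$, it therefore ends before the recursion stops.

\subsection{The Remaining Edges}
We now show that no continuation can recover from the first stage. Let $\Gamma$ be a graph with at most $n$ nodes and maximum degree at most $\Delta$. Let $F$ be a spanning forest whose trees are induced subgraphs of $\Gamma$, with fixed signs $\sigma_e$ for $e\in F$. Each half-edge $h$ carries a random sign $\xi_h$, and the families of signs at different nodes are independent. An edge $\{h,h'\}$ between nodes $a$ and $b$ has score $\xi_h\xi_{h'}z_az_b$. Call $z$ \emph{admissible} if every $e\in F$ has score $\sigma_e$.

We assume the following decay condition for some $\theta\in[0,1)$.

\smallskip\noindent
(D) \emph{Take a path of length $\ell\ge1$ in $F$, and one half-edge outside $F$ at each end. The product of the signs of these $2\ell+2$ half-edges has mean at most $\theta^\ell$ in absolute value.}

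\begin{lemma}\label{lem:rest}
For all $\Delta\ge3$, $\theta$ and $\delta$ there is an $s_0$ with the following property. Suppose that at most $\delta n$ nodes lie in trees with fewer than $s_0$ nodes, and at least $n/4$ nodes lie in the other trees. Then, with probability at least $1-2^{-n/(4\Delta s_0)}$, every admissible $z$ satisfies
\[
\Big|\sum_{e\notin F}\operatorname{score}(e)\Big|\le(2\Delta^2+\Delta)\delta n .
\]
\end{lemma}
\begin{proof}
Edges that meet a tree with fewer than $s_0$ nodes contribute at most $\Delta\delta n$. Split each other tree into subtrees with between $s_0$ and $\Delta s_0$ nodes, called \emph{pieces}. To do so, root the tree, repeatedly remove a minimal rooted subtree with at least $s_0$ nodes, and join any final remainder to the last piece. The number $k$ of pieces lies between $n/(4\Delta s_0)$ and $n/s_0$. Each piece has at most $D=\Delta^2s_0$ half-edges.

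On a piece $K$, the constraints of $F$ determine $z$ up to a sign. Write $z=y_Kz^K$ on $K$, where $y_K=\pm1$ and $z^K$ equals $+1$ at a fixed node. For a half-edge $h$ outside $F$ at a node $a\in K$, put $t_h=\xi_hz^K_a$. The variables $t_h$ of different pieces are independent. If $h,h'$ lie in the same piece at distance $\ell\ge1$, then (D) gives $|\E t_ht_{h'}|\le\theta^\ell$. At most $\Delta^{r+1}$ half-edges lie at distance less than $r$ from $h$. Hence, for every integer $r\ge1$,
\[
\sum_{h,h'\in K}|\E t_ht_{h'}|\le\alpha D^2,\qquad\alpha=\theta^r+\frac{\Delta^{r+1}}D .
\]
Choose $r$, and then $s_0$, so that $\alpha\le\delta^28^{-1/\delta}$.

Fix $y\in\{\pm1\}^k$ and order the pieces. An edge outside $F$ that we have not yet counted joins two different pieces $K,K'$ and has score $t_ht_{h'}y_Ky_{K'}$. Let $R_K$ be the total score of such edges between $K$ and earlier pieces. Conditional on the earlier pieces, $\E R_K^2\le\alpha D^2$. So $|R_K|>\delta D$ has conditional probability at most $8^{-1/\delta}$.

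The probability that this happens for at least $\delta k$ pieces is at most $2^k8^{-k}$. A union bound over $y$ raises this to $2^{-k}$. Outside this event, since $|R_K|\le D$ always holds, every $y$ satisfies $\sum_K|R_K|\le2\delta Dk\le2\Delta^2\delta n$.
\end{proof}

\subsection{Solution Quality of RQAOA}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the bounds with error $11d\delta$ for $\delta<1/4$. Take $s_0$ from Lemma~\ref{lem:rest}, with $\Delta=2d$ and $\theta=\max\{1-2\eta,3^{-1/2}\}$. Take an integer $s\ge\max\{2s_0,1/\delta\}$, then $S$ and $\tau$ from Lemma~\ref{lem:growth}, and let $g_0=(2p+1)S+1$ and $g\ge2g_0$. We condition the estimates as in Section~\ref{sec:shots}.

The edges contracted in the first stage contribute at most $n$ to the sum in \eqref{eq:Q}. At most $\delta n+n/s\le2\delta n$ clusters remain after this stage. For $p=1$, the contracted edges are all satisfied and thus contribute at least $(1-2\delta)n$. It remains to justify applying Lemma~\ref{lem:rest} to the other edges. It bounds their contribution by $10d^2\delta n$ in absolute value, whatever the later rounds do.

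\emph{Signed ensemble.} By Lemmas~\ref{lem:blind} and~\ref{lem:growth}, the energy function and the law of the estimates in each round of the first stage depend only on the unsigned current graph. By induction, the forest $F$ of contracted edges and its signs $\sigma$ are independent of $\zeta$. Condition on $(F,\sigma)$ and let $\Gamma=G$. Absorb $z^*$ into $z$, and place $\zeta_e$ on one half of each edge $e$ and $+1$ on the other. The product in (D) contains at least $\ell$ independent signs of mean $1-2\eta$, so (D) holds.

\emph{Max-Cut ensemble, $p=1$.} Here the random signs must come from the graph. By \eqref{eq:f}, edges between two single vertices are tied with each other and strictly preferred to all other edges. RQAOA$_1$ therefore begins by contracting a random greedy maximal matching $M$, and it cuts every edge of $M$. As $s\ge3$, this happens within the first stage. The probability of a given ordered matching is $w=\prod_i1/N_i$, where $N_i$ counts the edges between unmatched vertices before step $i$.

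Represent $G$ by a pairing $\omega$ of $dn$ half-edges, $d$ at each vertex. Every simple graph corresponds to equally many pairings. For fixed $d$ and $g$, the fraction of pairings with girth at least $g$ tends to a positive constant~\cite{bollobas}. Let $\mathcal A$ be the set of pairs $(\omega,M)$ in which $M$ is an ordered maximal matching and the contracted multigraph $\Gamma=\omega/M$ has girth at least $g_0$. For such a pair, $\omega$ has girth at least $g_0$, so Lemma~\ref{lem:growth} applies. Conversely, if $\omega$ has girth at least $g$, then all its pairs belong to $\mathcal A$.

For each edge $uv$ of $M$, permute the other $2d-2$ half-edges of $u$ and $v$. This group action preserves $M$ and $\Gamma$. It also preserves every $N_i$, because $u$ and $v$ become matched at the same step. Hence it preserves $\mathcal A$ and the weight $w$. On a uniformly random element of an orbit, the edges at each matched node of $\Gamma$ are split evenly between $u$ and $v$, uniformly and independently across nodes.

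Put $\xi_h=+1$ for half-edges at $u$ or at an unmatched vertex, and $\xi_h=-1$ for those at $v$. Since $z_v=-z_u$, an edge of $\Gamma$ has score $-\xi_h\xi_{h'}z_az_b$. The overall minus sign is immaterial. By Lemma~\ref{lem:blind}, the forest $F$ contracted in the rest of the first stage has a law that depends only on $\Gamma$, so it is independent of $\xi$.

For two distinct half-edges at a matched node, $\E\xi_h\xi_{h'}=-1/(2d-3)$. No two unmatched nodes are adjacent, so a path of length $\ell$ contains at least $\ell/2$ matched nodes. Thus (D) holds with $\theta=3^{-1/2}$. The graph $\Gamma$ has at least $n/2$ nodes, and a tree with fewer than $s_0$ nodes is a small cluster. So Lemma~\ref{lem:rest} applies.

The failure probability is therefore $o(1)$ on average over each orbit, uniformly in the orbit. The total weight of $\mathcal A$ is at most the number of pairings. Dividing by the number of pairings with girth at least $g$ changes this bound only by a constant factor.
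\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
In the signed ensemble, $z^*$ has quality $1-\eta-o(1)$ with high probability. The second claim follows from Theorem~\ref{thm:main}(b) by taking $d$ large and $\eta$ small.

For the first claim, let $G$ be a bipartite $d$-regular graph of large girth with $M_0=dn/2$ edges. Subdivide each edge once, independently with probability $\eta$. The resulting unweighted graph has a cut of size at least $M_0$.

The derivation of \eqref{eq:f} also applies when vertices of degree two are present, and $f(2,d)>f(d,d)$. So RQAOA$_1$ first removes all subdivision vertices, cutting one edge at each. Every removal leaves the original edge with coupling $+1$. What remains is the signed ensemble on $G$, with $z^*$ given by the bipartition. By Theorem~\ref{thm:main}(a) with error $\delta'$, the final cut has size at most $(\eta+1/2+1/d+\delta'+o(1))M_0$ with high probability. Choose $\eta+1/d+\delta'<\delta$, and fix a subdivision by averaging.
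\end{proof}

\subsection{Non-Recursive Variants}
\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(a) Condition on the gate order and the failures in the last cost layer. Let $U$ be the set of qubits that belong to a failed gate. We claim that the outcomes on $U$ are independent uniform signs.

Pull back $\prod_{v\in U'}Z_v$, for a non-empty $U'\subseteq U$, through the last mixer and the layer noise. The result is a combination of strings with support exactly $U'$. If such a string has an active qubit, that qubit stays active, and its failed gate annihilates every branch. Otherwise the string commutes with all cost gates and is again annihilated by a failed gate. All these products have mean zero, which proves the claim.

Edges inside $U$ therefore have mean score zero. For $u\notin U$, the edges from $u$ to $U$ have total mean score at most
\[
\E\Big|\sum_{v\in U,\ v\sim u}J_{uv}z_v\Big|\le\sqrt d .
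\]
A vertex avoids $U$ with probability $\lambda^d$, and both ends of an edge avoid it with probability $\lambda^{2d-1}$. The expected total score is thus at most $n\lambda^d\sqrt d+\frac12dn\lambda^{2d-1}$, and \eqref{eq:Q} gives the bound.

If $\eps\ge\ln(4d)/(2d)$, then $\lambda^d\le(4d)^{-1/2}$. Hence $\lambda^d/\sqrt d\le1/(2d)$ and $\lambda^{2d-1}\le(4d)^{-1+1/(2d)}\le1/(2d)$.

(b) Lemma~\ref{lem:formula} gives
\[
m_e=\lambda^d\varphi_\lambda(d)\sin4\beta\,\sin2\gamma\,\cos^{d-1}2\gamma .
\]
This is maximal at $\sin4\beta=1$ and $\sin^22\gamma=1/d$, and $\E Q=(1+m_e)/2$ yields $\Phi$.

The quantity $4\Phi(d,0)^2=d(1-1/d)^{d-1}$ increases with $d$. It is below $3.9$ at $d=10$ and above $4.2$ at $d=11$. Finally, $\Phi$ decreases with $\eps$, and at $\eps=\kappa\ln d/d$ it equals
\[
(1+o(1))\frac{d^{1/2-\kappa}}{2\sqrt e\,\kappa\ln d},
\]
which diverges for $\kappa<1/2$.
\end{proof}

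\section{Discussion \& Conclusion}
On large regular instances of large girth, the observations of Ref.~\cite{source} take a precise form. RQAOA$_1$ is insensitive to noise because its first stage only compares vertex degrees, and noise preserves the monotonicity behind these comparisons. Under any positive gate failure rate, extra layers cannot help on signed instances. Neither can a classical machine that solves the last $o(n)$ variables exactly.

For automatic selection between single-layer QAOA and RQAOA under depolarising noise, the rule is to use QAOA when $\Phi(d,\eps)>1$. For $d\ge3$ we have
\[
\Phi\le\frac{\sqrt d}3\,e^{-\eps d}\le\frac1{3\sqrt{2e\eps}},
\]
so RQAOA wins at every degree once $\eps>1/(18e)\approx2.04\,\%$. The baseline of Ref.~\cite{source} has a CNOT infidelity of $1\,\%$. If this is entirely depolarising, two CNOT gates per edge give $\eps\approx2.6\,\%$, and our rule agrees with the ranking observed there. Yet $\Phi(25,0.01)>1.05$, so a modest hardware improvement reverses it at degree $25$.

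Deeper circuits reverse the ranking even at degree three. There the limit for RQAOA is $5/6$, whereas noiseless five-layer QAOA reaches $0.8363$ on every cubic graph of girth at least twelve~\cite{cubic}. By continuity, this advantage persists under weak noise. Probing small instances is therefore not a safe basis for choosing a variant on large sparse ones.

Our results have limits. The required girth is large, so they do not conflict with simulations on small graphs. They do not cover dense graphs, Partition or Vertex Cover. They also do not cover untwirled relaxation, idle noise that grows with circuit depth, a fixed gate order for RQAOA, or the ten shared samples per round used in Ref.~\cite{source}. For $p\ge2$, Theorem~\ref{thm:main} needs $\eps>0$ and random signs. Whether the bound $1/2+1/d$ holds at higher depth without these two assumptions remains open.

\end{document}
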